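\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\genus}{\operatorname{genus}}

\title{Asymptotic Geometry of Three-dimensional Self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every self-shrinker satisfies $|H|\le |x|/2$. We prove that a properly embedded self-shrinker in $\RR^4$ with $\limsup |H|/|x|\le 9/20$ subconverges along every ray, smoothly and with multiplicity one, to the product of a line and an embedded self-shrinking surface of finite genus (or to the empty set). As an application, bounded mean curvature implies bounded second fundamental form in $\RR^4$, with no topological assumption. The method also shows that a properly embedded self-shrinker in $\RR^3$ with uniformly locally bounded genus has finite topology.
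\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior at infinity of \emph{self-shrinkers}, the hypersurfaces $\Sigma^n\subset\RR^{n+1}$ that solve
\begin{equation}\label{eq:shrinker}
H=\frac12\la x,\nn\ra .
\end{equation}
We write $\nn$ for a unit normal, $A=D\nn$ for the second fundamental form, $H=\operatorname{tr}A$, and $\HH=-H\nn$. All hypersurfaces are smooth and have no boundary in the open set under consideration. The genus of a disconnected surface is the sum of the genera of its components.

Equation \eqref{eq:shrinker} says that $\sqrt{-t}\,\Sigma$ is a mean curvature flow, and by Huisken's monotonicity formula \cite{Hu} flows of this form model singularities. If $\Sigma$ is properly embedded, then by \cite[Theorem 1.1]{DX} and \cite[Lemma 7.10]{CM1} it has \emph{bounded area ratios}: for some $\Lambda$,
\begin{equation}\label{eq:area}
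\cH^n(\Sigma\cap B_\rho(p))\le\Lambda\rho^n\quad\text{for all balls }B_\rho(p).
\end{equation}
The geometry of $\Sigma$ far out in the direction of a unit vector $\vv$ is the geometry of the flow $\sqrt{-t}\,\Sigma$ near the space-time point $(\vv,0)$. Indeed, the weak limits of $\Sigma-\lambda\vv$ as $\lambda\to\infty$ are the time $-1$ slices of the tangent flows at that point.

\begin{question}\label{q}
Let $\Sigma$ be a properly embedded self-shrinker. Are the limits of $\Sigma-\lambda\vv$ smooth and of multiplicity one?
\end{question}

For surfaces of finite genus in $\RR^3$, this is the heart of Ilmanen's conjecture \cite{I2} that all ends are conical or cylindrical. L.~Wang \cite{Wa1}, using a curvature estimate of Song \cite{So}, obtained $C^1$ convergence with possibly several sheets along suitable sequences. She proved the conjecture for finite topology in \cite{Wa2}. See \cite{SW} for finite genus and \cite{BK} for another proof for singularity models.

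For $n\ge3$ the question has remained open (see \cite[Remark 1.1]{JSZ}), to our knowledge even when $H$ is bounded. When $n=3$ the cross-sections $\Sigma\cap\partial B_r$ are expected to behave like a mean curvature flow of surfaces. The question is therefore a relative of Ilmanen's multiplicity one conjecture, which was proved by Li--Wang \cite{LW} under a type I bound on $H$ and by Bamler--Kleiner \cite{BK} in general. Those theorems do not apply here. The cross-sections move by mean curvature only up to an error that involves the second fundamental form, while the exact flow $\sqrt{-t}\,\Sigma$ is three-dimensional. Our main result answers Question \ref{q} in $\RR^4$ as soon as the trivial inequality $|H|\le|x|/2$ is improved by ten percent at infinity.

\begin{theorem}\label{thm:main}
Let $\Sigma\subset\RR^4$ be a noncompact properly embedded self-shrinker with
\begin{equation}\label{eq:hyp}
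\limsup_{x\in\Sigma,\ |x|\to\infty}\frac{|H(x)|}{|x|}\le\frac{9}{20}.
\end{equation}
Let $g$ be the genus of the closed surface $\Sigma\cap\partial B_r$, which is independent of $r$ for large $r$. Then for every unit vector $\vv$ and every sequence $\lambda_j\to\infty$, a subsequence of $\Sigma-\lambda_j\vv$ converges locally smoothly and with multiplicity one to $\Gamma\times\RR\vv$. Here $\Gamma\subset\vv^\perp$ is either empty or a smooth properly embedded self-shrinker of genus at most $g$.
\end{theorem}

Nothing is assumed about the topology of $\Sigma$ or about $A$. Every properly embedded self-shrinking surface $\Gamma$ of finite genus occurs, as $\Sigma=\Gamma\times\RR$ shows. The number $9/20$ comes from one algebraic inequality, in Lemma \ref{lem:GB}. We do not know whether \eqref{eq:hyp} can be removed.

The multiplicity statement rests on a criterion that is valid for flows of any dimension. Let $\omega_n$ be the volume of the unit $n$-ball, and let $\eps_A=\eps_A(n)$ be the constant from Allard's theorem that is fixed in Appendix \ref{app:limit}. We call a hypersurface $M$ \emph{$(\eps_0,\theta_0)$-sheeted} in an open set $U$, where $\eps_0,\theta_0\in(0,1)$, if the following holds: whenever $B_\rho(p)\subset U$ and
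\[
\int_{M\cap B_\rho(p)}|A|^2\le\eps_0\rho^{n-2},
\]
each component of $M\cap B_{\theta_0\rho}(p)$ has area at most $(1+\eps_A)\omega_n(\theta_0\rho)^n$. Surfaces with bounded area ratios have this property, by a lemma of Simon \cite{Si}. For $n\ge3$ it is a real restriction, which small copies of the $n$-dimensional catenoid violate.

\begin{theorem}\label{thm:criterion}
Let $n\ge2$ and let $\{M_t\}_{-1<t<0}$ be a smooth mean curvature flow whose track is properly embedded in $\RR^{n+1}\times(-1,0)$ and whose area ratios are uniformly bounded. Put $M^\lambda_t=\lambda M_{t/\lambda^2}$. Assume that
\begin{enumerate}
\item[(i)] there are $\eps_0$, $\theta_0$ and a ball about the origin in which $M_t$ is $(\eps_0,\theta_0)$-sheeted for all $t$ close to $0$;
\item[(ii)] for every $R>1$,
\[
\limsup_{\lambda\to\infty}\int_{-R}^{-1/R}\int_{M^\lambda_t\cap B_R}|A|^2\,d\cH^n\,dt<\infty .
\]
\end{enumerate}
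Then the time $-1$ slice of any nonzero tangent flow at $(0,0)$ is a hypersurface of multiplicity one near some point of its support. In particular, a tangent flow supported on a smooth embedded self-shrinker has multiplicity one.
\end{theorem}

The principle behind the proof is that the distance between two neighboring sheets cannot decay as fast as $\sqrt{-t}$. It appears in \cite{Wa1,Wa2,LW}. From Bamler--Kleiner \cite{BK} we take the use of a local scale, a separation function, and a two-point differential inequality for the latter. Instead of integrating the logarithm of the separation as they do, we truncate the separation at its typical size. Only necks of that one size then need a careful analysis, and the argument is closed by Brendle's logarithmic Sobolev inequality \cite{Br2}. For $n=2$, Theorem \ref{thm:criterion} and \cite{I1} give a short proof of the theorem of \cite{BK} at the first singular time; a different one was found by Sun--Wang--Xue \cite{SWX}. For closed flows with $n\ge3$, Han--Wang \cite{HW} proved multiplicity one when $\int|A|^n$ is bounded. That assumption prevents $|A|^2$ from concentrating, whereas we have to allow concentration along necks of the form catenoid${}\times\RR$.

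To verify (ii) for Theorem \ref{thm:main}, we prove a three-dimensional version of Ilmanen's local Gauss--Bonnet estimate \cite[Theorem 3]{I1}. It applies the Gauss--Bonnet theorem to level sets, in the spirit of Stern \cite{St}. To verify (i), we carry Simon's decomposition from one level set to the others.

We end with three applications. The first describes the asymptotic cone.

\begin{corollary}\label{cor:cone}
Let $\Sigma$ and $g$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item As $\lambda\to\infty$, the area measure of $\lambda^{-1}\Sigma$ converges to the restriction of $\cH^3$ to a closed cone. The convergence is smooth and of multiplicity one away from a closed subcone of Hausdorff dimension at most two.
\item For all but at most $g$ unit vectors $\vv$, the whole family $\Sigma-\lambda\vv$ converges smoothly to the empty set, a hyperplane, a round $\Sph^2\times\RR$, or a round $\Sph^1\times\RR^2$.
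\item $\Sigma$ is smoothly asymptotic to a regular cone if and only if $H\to0$ at infinity.
\end{enumerate}
\end{corollary}

The bound $g$ in (2) is attained by the product of a shrinking torus and a line. In the exceptional directions we do not prove that the limit is independent of the sequence.

The second application is a counterpart, in the same ambient dimension, of the theorem of Munteanu--Wang \cite{MW} that four-dimensional shrinking Ricci solitons of bounded scalar curvature have bounded curvature. For surfaces in $\RR^3$ with a local genus bound, such a result is \cite[Theorem 1.6]{Wa1}.

\begin{theorem}\label{thm:curv}
If $\Sigma$ is as in Theorem \ref{thm:main}, there is a constant $C=C(\Sigma)$ such that
\[
\sup_{\Sigma\cap B_r}|A|\le C\Big(1+\sup_{\Sigma\cap B_{r+1}}|H|\Big)\quad\text{for all }r>0 .
\]
In particular, every properly embedded self-shrinker in $\RR^4$ with bounded mean curvature has bounded second fundamental form.
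\end{theorem}

Finally, in $\RR^3$ the local genus bound of \cite[Theorem 1.6]{Wa1} gives bounded curvature by itself, and the finiteness assumed in \cite{Wa2,SW} becomes a conclusion.

\begin{theorem}\label{thm:surface}
Let $\Sigma\subset\RR^3$ be a properly embedded self-shrinker such that either
\[
\sup_{x\in\RR^3}\genus(\Sigma\cap B_2(x))<\infty\qquad\text{or}\qquad\genus(\Sigma\cap B_r)=O(r).
\]
Then $\Sigma$ has bounded second fundamental form and finite topology. Consequently each of its ends is asymptotically conical or cylindrical.
\end{theorem}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

We attach to each point of the flow a scale $\sigma$ below which the flow is a single sheet, and we show that the typical value of $\sigma$ at time $t$ is at least $c\sqrt{-t}$. At a \emph{paired} point, $\sigma$ is comparable to the distance $s$ to a neighboring sheet, and a concave function of $s$ is a supersolution of the heat equation (Lemma \ref{lem:super}). Unpaired points carry curvature (Lemma \ref{lem:neck}), so by (ii) they can be cut off at negligible cost (Lemma \ref{lem:cutoff}). This gives an almost monotone quantity (Lemma \ref{lem:mono}). Decay of $\sigma/\sqrt{-t}$ would force almost equality in the monotonicity, which the logarithmic Sobolev inequality forbids.

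Let $\cM$ be the space-time track of the flow and $\Lambda$ the bound for its area ratios. We use the parabolic norm $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$, whose open balls are denoted by $P_\rho(X)$. For a subset $P$ of space-time, $\iint_P$ is the integral over $\cM\cap P$ with respect to $d\cH^n\,dt$. The symbol $\partial_t$ is the derivative along the normal motion. On $M_t$ put
\[
d\gamma_t=(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}\,d\cH^n,\qquad \EE=\HH-\frac{x^\perp}{2t}.
\]
Huisken's formula \cite{Hu} says that for compactly supported Lipschitz functions $w$,
\begin{equation}\label{eq:huisken}
\frac{d}{dt}\int w\,d\gamma_t=\int\Big(\partial_tw+\frac{\la\nabla w,x\ra}{2t}-w|\EE|^2\Big)d\gamma_t .
\end{equation}
By the area bound it also holds for $w=1$. Hence the mass of $\gamma_t$ decreases to the Gaussian density at $(0,0)$, which is at least $1$ when the tangent flows are nonzero. Moreover, the rescaled flows $M^\lambda_t$ satisfy
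\begin{equation}\label{eq:defect}
\int_{-R}^{-1/R}\int|\EE|^2\,d\gamma_t\,dt\to0\quad\text{as }\lambda\to\infty,\ \text{for every }R>1 .
\end{equation}
By the \emph{local regularity theorem} we mean the theorem of Brakke \cite{Ba} and White \cite{Wh2} that Gaussian density ratios close to $1$ give curvature bounds.

The sheeting property is used only through the next lemma, which is proved in Appendix \ref{app:limit}. Put $\theta_1=\eps_A\theta_0$.

\begin{lemma}\label{lem:limit}
Let $\kappa\in\{0,1\}$ and $\kappa\rho(1+|p|)\le\eps_A$. Let $N_j$ be properly embedded $(\eps_0,\theta_0)$-sheeted hypersurfaces in $B_\rho(p)$ of uniformly bounded area, whose area measures converge to $\mu$. Suppose that
\[
\int_{N_j}|A|^2\le\eps_0\rho^{n-2}\qquad\text{and}\qquad\int_{N_j}\Big|\HH+\frac{\kappa}{2}x^\perp\Big|^2\to0 .
\]
Then in $B_{\theta_1\rho}(p)$ the support of $\mu$ is a smooth embedded hypersurface with $|A|\le(\theta_0\rho)^{-1}$, and $\mu$ is its area measure with a locally constant integer multiplicity.
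\end{lemma}

For $X=(x,t)\in\cM$, let $\sigma(X)$ be the supremum of all $\rho>0$ such that the flow is defined on $(t-\rho^2,t+\rho^2)$ and
\begin{equation}\label{eq:sigma}
|\la y'-y,\nn(y,t')\ra|\le\rho^{-1}|y'-y|^2\quad\text{whenever }(y,t'),(y',t')\in\cM\cap P_\rho(X).
\end{equation}
The function $\sigma$ is positive, scales like a length, and is $1$-Lipschitz for the parabolic distance. Inequality \eqref{eq:sigma} bounds the principal curvatures by $2/\rho$, and it excludes chords shorter than $\rho$ that are normal to $M_{t'}$ at one end. Thus $M_t\cap B_{c\sigma}(x)$ is a single graph with $|A|\le C/\sigma$, where $c$ and $C$ depend only on $n$.

Next define
\begin{equation}\label{eq:s}
s(X)=\inf\Big\{|y-x|:\ y\in M_t\setminus\{x\},\ |\la y-x,\nn(X)\ra|\ge\tfrac12|y-x|\Big\}.
\end{equation}
By \eqref{eq:sigma} we have $s\ge\sigma/2$, so the infimum is attained if it is finite. We call $X$ \emph{paired} if $s(X)<2\sigma(X)$ and every minimizer $y$ satisfies the inequality in \eqref{eq:s} strictly. Finally, let
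\[
\Phi(u)=2\sqrt u-u\quad(0\le u\le1),\qquad\Phi(u)=1\quad(u\ge1).
\]
The following variant of the inequality for the separation function in \cite[Section 3]{BK} is proved in Appendix \ref{app:two}.

\begin{lemma}\label{lem:super}
The set of paired points is open in $\cM$. On this set, for every $b>0$, the function $f=\Phi(s/b)$ is locally Lipschitz and satisfies, in the weak sense,
\begin{equation}\label{eq:super}
(\partial_t-\Delta)f\ge\frac{|\nabla f|^2}{6f}.
\end{equation}
\end{lemma}

We now show that an unpaired point near which the flow is almost static carries curvature at many scales and for a long time.

\begin{lemma}\label{lem:neck}
There is $K_0>1$, and for each $K\ge K_0$ there is $\delta=\delta(K)\in(0,1/K)$, both otherwise depending only on $n,\Lambda,\eps_0,\theta_0$, with the following property. Let $X=(x,t)$ be unpaired and $\sigma=\sigma(X)$. Suppose that the flow is defined and $(\eps_0,\theta_0)$-sheeted in $P_{\sigma/\delta}(X)$, and that
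\begin{equation}\label{eq:static}
\iint_{P_{\sigma/\delta}(X)}H^2\le\delta\sigma^n .
\end{equation}
Then all times $t'$ with $|t'-t|<K^2\sigma^2$, outside a set of measure at most $\sigma^2$, satisfy
\begin{equation}\label{eq:neck}
\int_{M_{t'}\cap B_\rho(x)}|A|^2>\eps_0\rho^{n-2}\quad\text{for all }\rho\in[K_0\sigma,K\sigma].
\end{equation}
\end{lemma}

\begin{proof}
Translate and rescale so that $X=(0,0)$ and $\sigma=1$.

We first consider a sequence of flows normalized in this way, with area ratios at most $\Lambda$ and defined on intervals that exhaust $\RR$. Suppose that their area measures converge at every time to one fixed locally finite sum of parallel hyperplanes with integer multiplicities. We claim that $X$ is eventually paired.

By the monotonicity formula the tracks converge locally in the Hausdorff sense. Since $M_0\cap B_c$ is a single graph of bounded curvature, one of the hyperplanes, $\Pi$, contains the origin and has multiplicity one. By the local regularity theorem the convergence is smooth near $\Pi$. Let $d\in(0,\infty]$ be the distance from $\Pi$ to the other hyperplanes. If $d>1$, then \eqref{eq:sigma} eventually holds for any fixed $\rho\in(1,d)$. If $d<1$, then it eventually fails for any fixed $\rho\in(d,1)$, with $y=0$. Both contradict $\sigma=1$, so $d=1$. In $B_3$, the sheet near $\Pi$ eventually contains no competitor in \eqref{eq:s}. Hence $s(X)\to1$, and all minimizers approach the line $\Pi^\perp$. This proves the claim.

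Now suppose that the lemma is false. Then for each integer $i\ge2$ there are $K_i\ge i$ and a sequence of counterexamples with $K_0=i$, $K=K_i$ and $\delta\to0$. Fix $i$. For test functions $\zeta$ we have
\[
\frac{d}{dt}\int_{M_t}\zeta=\int_{M_t}\big(\la D\zeta,\HH\ra-\zeta H^2\big).
\]
So by \eqref{eq:static} the area measures subconverge, locally uniformly in time, to a measure $\mu_i$ that does not depend on time. In each counterexample \eqref{eq:neck} fails on a set of times of measure greater than $1$. At one of these times $\int_{M_{t'}\cap B_{K_i}}H^2\le\delta$. We may assume that the radii at which \eqref{eq:neck} fails converge to some $\rho\in[i,K_i]$. After dilations by factors tending to $1$, Lemma \ref{lem:limit} applies with $\kappa=0$. It shows that in $B_{\theta_1i}$ the measure $\mu_i$ is given by a smooth embedded hypersurface with integer multiplicities and $|A|\le(\theta_0i)^{-1}$.

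Let $i\to\infty$. By the area bound, the $\mu_i$ subconverge to a finite sum of hyperplanes. These are $C^1$ limits of disjoint graphs, so they are parallel. A diagonal sequence of counterexamples now contradicts the claim.
\end{proof}

Put $\delta_0=\delta(K_0)$ and $c_0=\min\{\delta_0/n,\eps_0\}$. We have $H^2\le n|A|^2$. So, whether or not \eqref{eq:static} holds, every unpaired point satisfies
\begin{equation}\label{eq:quantum}
\iint_{P_{\sigma/\delta_0}(X)}|A|^2\ge c_0\sigma^n ,
\end{equation}
provided that the flow is defined and $(\eps_0,\theta_0)$-sheeted in this ball.

In the next two lemmas we fix sequences $\lambda_j\to\infty$ and $b_j\to0$, and work on the flows $M^{\lambda_j}_t$ over the interval
\[
J=[-1,t_1],\qquad t_1=-2^{-12}.
\]
The quantities $\sigma$, $s$ and $\gamma_t$ refer to these flows, and we often omit the index $j$. For a Lipschitz function $\eta:\RR^{n+1}\times J\to[0,1]$, let $|D\eta|$ and $|\dot\eta|$ be its local Lipschitz constants in space and in time. Define the \emph{cost} of $\eta$ by
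\[
\mathcal E_j(\eta)=\sup_{t\in J}\int\Phi\Big(\frac{2\sigma}{b_j}\Big)(1-\eta)\,d\gamma_t
+\int_J\int\Phi\Big(\frac{2\sigma}{b_j}\Big)\big(|D\eta|^2+|\dot\eta|\big)\,d\gamma_t\,dt .
\]
The cost of a minimum of finitely many functions is at most the sum of their costs.

\begin{lemma}\label{lem:cutoff}
There are compactly supported Lipschitz functions $\eta_j:\RR^{n+1}\times J\to[0,1]$ with $\mathcal E_j(\eta_j)\to0$ such that $\eta_j$ vanishes near every unpaired point at which $\sigma\le2b_j$.
\end{lemma}

\begin{proof}
Fix large numbers $R,L$ and a small number $\alpha$. Constants $C$ may depend on $R$, but not on $\alpha$, $L$ or $j$. We take $j$ large in terms of $R,L,\alpha$. In particular, all balls and cylinders below lie in $U=B_{R+1}\times[-2,t_1/2]$. The flow is $(\eps_0,\theta_0)$-sheeted in $U$ by (i), and by (ii) and \eqref{eq:defect},
\begin{equation}\label{eq:U}
\iint_U|A|^2\le C,\qquad\iint_U|\EE|^2\to0 .
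\end{equation}

Let $\eta^0$ be a $1$-Lipschitz function of $x$ that equals $1$ on $B_{R-2}$ and $0$ outside $B_{R-1}$. Its cost tends to $0$ as $R\to\infty$, uniformly in $j$. Let $Z$ be the compact set of unpaired points in $\overline B_R\times J$ with $\sigma\le2b$. Put $K=L^2/\alpha$ and $\delta=\delta(K)$. We divide $Z$ into the set $Z^1$ where $\sigma\le\alpha b$, the set $Z^2$ where $\sigma>\alpha b$ and \eqref{eq:static} fails, and the remainder $Z^3$.

To a ball $P_\rho(X)$ we associate the truncation to $[0,1]$ of $\rho^{-1}\|\cdot-X\|-5$. This function vanishes on $P_{5\rho}(X)$ and equals $1$ outside $P_{6\rho}(X)$. By the area bound, its cost is at most
\begin{equation}\label{eq:ballcost}
C\rho^n\sup_{\cM\cap\overline{P_{6\rho}(X)}}\Phi(2\sigma/b).
\end{equation}

\emph{The set $Z^1$.} By Vitali's lemma there are finitely many disjoint balls $P_{\sigma_i/\delta_0}(X_i)$, with $X_i\in Z^1$ and $\sigma_i=\sigma(X_i)$, whose fivefold enlargements cover $Z^1$. By \eqref{eq:quantum} and \eqref{eq:U}, $\sum\sigma_i^n\le C$. Since $\sigma$ is $1$-Lipschitz, $\sigma\le C\alpha b$ on the sixfold enlargements. By \eqref{eq:ballcost}, the minimum $\eta^1$ of the associated functions has cost at most $C\sqrt\alpha$.

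\emph{The set $Z^2$.} In $U$ we have $H^2\le2|\EE|^2+C$. Since $\sigma\le2b\to0$, for large $j$ every $X\in Z^2$ satisfies
\[
\iint_{P_{\sigma/\delta}(X)}|\EE|^2\ge\frac{\delta\sigma^n}{4}.
\]
Apply Vitali's lemma to these balls. By \eqref{eq:U}, the disjoint subfamily has $\sum(\sigma_i/\delta)^n\to0$. So the minimum $\eta^2$ of the associated functions has cost tending to $0$.

\emph{The set $Z^3$.} We use the metric
\[
\max\Big\{|x-x'|,\ \frac{|t-t'|}{L^2b}\Big\}
\]
on space-time. Let $Q_\rho(X)$ be its balls, and let $d$ be the distance to $Z^3$. Let $X\in Z^3$ and $2K_0b\le\rho\le Lb$. Then $K_0\sigma\le\rho\le K\sigma$ and $\sigma^2\le L^2b\rho\le K^2\sigma^2$. Hence Lemma \ref{lem:neck} gives
\[
\iint_{Q_\rho(X)}|A|^2\ge\eps_0\rho^{n-2}\cdot L^2b\rho .
\]
A maximal disjoint family of such cylinders therefore has at most $C/(L^2b\rho^{n-1})$ members. Their fourfold enlargements cover $\{d\le\rho\}$. By the area bound,
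\begin{equation}\label{eq:minkowski}
\iint_{\{d\le\rho\}}1\le C\rho^2,\qquad
\sup_t\cH^n\big(M^{\lambda_j}_t\cap\{d\le\rho\}\big)\le\frac{C\rho}{L^2b}\le\frac CL .
\end{equation}
Put $\ell=\log(L/(2K_0))$, and let $\eta^3$ be the truncation to $[0,1]$ of $\ell^{-1}\log(d/(2K_0b))$. It is locally constant outside $W=\{2K_0b\le d\le Lb\}$, and on $W$,
\[
|D\eta^3|^2\le\frac1{\ell^2d^2},\qquad|\dot\eta^3|\le\frac1{L^2b\,\ell d}\le\frac1{L\ell d^2}.
\]
Summing \eqref{eq:minkowski} over dyadic values of $\rho$ gives $\iint_Wd^{-2}\le C\ell$. So the cost of $\eta^3$ is at most $C/\ell+C/L$.

If some $Z^k$ is empty, take $\eta^k=1$. The function $\eta=\min_k\eta^k$ has compact support and vanishes where required. The number $\limsup_j\mathcal E_j(\eta)$ is as small as we like if we choose first $R$, and then $\alpha$ and $L$. A diagonal choice proves the lemma.
\end{proof}

For $b>0$ put
\[
I(t,b)=\int\Phi(\sigma/b)\,d\gamma_t .
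\]

\begin{lemma}\label{lem:mono}
Let $f=\Phi(s/b_j)$ and $w=f\eta_j^2$. Then, uniformly for $t\le t'$ in $J$,
\begin{gather}
I(t,2b_j)-o(1)\le\int w\,d\gamma_t\le I(t,b_j/2),\label{eq:sandwich}\\
\int w\,d\gamma_{t'}-\int w\,d\gamma_t\ge\frac1{12}\int_t^{t'}\!\!\int\eta_j^2\frac{|\nabla f|^2}{f}\,d\gamma_\tau\,d\tau-o(1).\label{eq:energy}
\end{gather}
In particular,
\begin{equation}\label{eq:mono}
I(t,2b_j)\le I(t',b_j/2)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
A point of the flow in the support of $\eta$ is either paired, or lies in the open set $\{\sigma>2b\}$, on which $f=1$. So near the support of $\eta$ the function $f$ is Lipschitz, satisfies \eqref{eq:super}, and obeys
\begin{equation}\label{eq:fsigma}
\Phi\Big(\frac{\sigma}{2b}\Big)\le f\le\Phi\Big(\frac{2\sigma}{b}\Big).
\end{equation}
Together with $\mathcal E_j(\eta)\to0$ this gives \eqref{eq:sandwich}. Test \eqref{eq:super} with $\eta^2$ times the Gaussian weight, and insert the result in \eqref{eq:huisken}. We obtain
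\[
\frac d{dt}\int w\,d\gamma_t\ge\int\Big(\eta^2\frac{|\nabla f|^2}{6f}-2\eta\la\nabla\eta,\nabla f\ra+2f\eta\Big(\partial_t\eta+\frac{\la\nabla\eta,x\ra}{2t}\Big)-|\EE|^2\Big)d\gamma_t .
\]
We have
\[
2\eta|\nabla\eta||\nabla f|\le\eta^2\frac{|\nabla f|^2}{12f}+12f|D\eta|^2,\qquad|\partial_t\eta|\le|\dot\eta|+|H||D\eta| .
\]
By \eqref{eq:defect}, $\int_J\int(H^2+|x|^2)\,d\gamma_t\,dt$ is bounded. So \eqref{eq:energy} follows from \eqref{eq:fsigma}, Lemma \ref{lem:cutoff}, \eqref{eq:defect} and the Cauchy--Schwarz inequality.
\end{proof}

The last ingredient is Brendle's inequality \cite[Corollary 2]{Br2}. After scaling, it states that on any hypersurface, for $w\ge0$ with $\sqrt w$ Lipschitz and compactly supported,
\begin{equation}\label{eq:LSI}
\int w\log w\,d\gamma_t-|t|\int\big(4|\nabla\sqrt w|^2+w|\EE|^2\big)d\gamma_t\le\Big(\int w\,d\gamma_t\Big)\log\Big(\int w\,d\gamma_t\Big).
\end{equation}
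In \cite{Br2} the submanifold is closed and $w$ is smooth and positive. The form above follows by approximation, since a compact piece of an embedded two-sided hypersurface is contained in a closed one.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Consider the original flow. The function $I(t,\cdot)$ is continuous and nonincreasing. Its limit at $0$ is at least $1$, and its limit at $\infty$ is $0$. Let $b(t)$ be the largest number with $I(t,b(t))=1/2$. The ratio $\beta(t)=b(t)/\sqrt{-t}$ is invariant under parabolic rescaling. It is bounded away from $0$ on compact time intervals, because $\sigma$ is positive and continuous and the Gaussian tails are uniformly small.

We claim that there are $\beta_0>0$ and $t_0<0$ such that for $t\in[t_0,0)$,
\begin{equation}\label{eq:claim}
\beta(2^{-12}t)<\beta_0\quad\Longrightarrow\quad\beta(t)\le\beta(2^{-12}t).
\end{equation}
If not, then after rescaling we obtain flows $M^{\lambda_j}_t$, with $\lambda_j\to\infty$, for which $b(t_1)\to0$ and $b(-1)>64\,b(t_1)$. Put $b_j=8\,b(t_1)$. Then
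\[
I(-1,8b_j)\ge\tfrac12,\qquad I(t_1,b_j/8)=\tfrac12 .
\]
Apply \eqref{eq:mono} to the sequences $4b_j$ and $b_j/4$. Uniformly for $t\in J$, this gives
\begin{equation}\label{eq:pinch}
\tfrac12-o(1)\le I(t,2b_j)\le I(t,b_j/2)\le\tfrac12+o(1).
\end{equation}
Let $w=f\eta^2$ be the function of Lemma \ref{lem:mono} for the sequence $b_j$. By \eqref{eq:sandwich}, $\int w\,d\gamma_t\to1/2$ uniformly on $J$. Then \eqref{eq:energy} and Lemma \ref{lem:cutoff} give $\int_J\int|\nabla\sqrt w|^2d\gamma_t\,dt\to0$.

Next we show that $w$ is almost a characteristic function. For all $u\ge0$,
\[
\Phi(4u)\big(1-\Phi(u)\big)\le8\big(\Phi(4u)-\Phi(u)\big).
\]
This is clear for $u\ge1/4$. For $u<1/4$ we have $\Phi(4u)\le4\sqrt u$ and $\Phi(4u)-\Phi(u)=2\sqrt u-3u\ge\sqrt u/2$. Taking $u=\sigma/(2b_j)$ and using \eqref{eq:fsigma} and \eqref{eq:pinch}, we find
\[
\int w(1-w)\,d\gamma_t\le8\big(I(t,b_j/2)-I(t,2b_j)\big)+2\mathcal E_j(\eta)\to0 .
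\]
Since $|w\log w|\le C\sqrt{w(1-w)}$, it follows that $\int w\log w\,d\gamma_t\to0$ uniformly on $J$. Now integrate \eqref{eq:LSI} over $J$. By \eqref{eq:defect} the left side tends to $0$, while the right side tends to $-\frac12|J|\log2$. This contradiction proves \eqref{eq:claim}.

Iterating \eqref{eq:claim} shows that on $[t_0,0)$,
\[
\beta\ge\beta_1:=\min\Big\{\beta_0,\ \inf_{[t_0,2^{-12}t_0]}\beta\Big\}>0 .
\]
Thus $I(t,\beta_1\sqrt{-t})\ge1/2$. By the area bound, there is therefore a point $x\in M_t$ with $|x|\le C\sqrt{-t}$ and $\sigma(x,t)\ge c\sqrt{-t}$, where $c,C>0$ do not depend on $t$. So for all large $\lambda$, the hypersurface $M^\lambda_{-1}$ is a single graph of bounded curvature in a ball of fixed radius centered at a point of $M^\lambda_{-1}\cap\overline B_C$. This passes to every tangent flow and proves the first assertion.

A smooth properly embedded self-shrinker is connected, by the Frankel property \cite[Appendix C]{CCMS}. By the constancy theorem, a tangent flow supported on it has constant multiplicity. This gives the second assertion.
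\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Condition \eqref{eq:hyp} makes $\Sigma$ uniformly transverse to large spheres. Near the ray through $\vv$, it is therefore uniformly transverse to the hyperplanes orthogonal to $\vv$. The first two lemmas show that this transversality yields both hypotheses of Theorem \ref{thm:criterion}; they do not use the self-shrinker equation. The third shows that the limits are smooth.

Given a unit vector $\vv\in\RR^4$, we write $x=(x',z)$ with $z=\la x,\vv\ra$. The \emph{slices} of a hypersurface are its intersections with the level sets of $z$.

\begin{lemma}\label{lem:GB}
There is a universal constant $C$ with the following property. Let $M$ be a properly embedded hypersurface in $B_{4\rho}\subset\RR^4$ with $|\la\nn,\vv\ra|\le0.905$, all of whose slices have genus at most $g$. Then
\[
\int_{M\cap B_\rho}|A|^2\le C\Big(\int_MH^2+g\rho+\rho^{-2}\cH^3(M)\Big).
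\]
\end{lemma}

\begin{proof}
We may take $\rho=1$. Put $\varphi=\la\nn,\vv\ra$, $\tau=|\nabla z|=\sqrt{1-\varphi^2}$ and $e=\nabla z/\tau$. Write $Ae=ae+m$, with $m$ tangent to the slice. The restriction of $A$ to the slice has trace $H-a$; let $A^\circ$ be its trace-free part. Then
\begin{equation}\label{eq:decomp}
|A|^2=|A^\circ|^2+\tfrac12(H-a)^2+2|m|^2+a^2 .
\end{equation}
The second fundamental form $A_S$ of a slice $S\subset\RR^3$ is $\tau^{-1}$ times the restriction of $A$. So its Gauss curvature $K$ satisfies
\begin{equation}\label{eq:K}
-2K\tau^2=|A^\circ|^2-\tfrac12(H-a)^2 .
\end{equation}

The term $a^2$ appears here with the wrong sign, and $m$ does not appear at all. We correct both defects by adding a divergence. We have $\nabla\varphi=A\nabla z$ and $\nabla^2z=-\varphi A$, and $A-H\operatorname{Id}$ is divergence free by the Codazzi equation. Hence the field
\[
Y=\frac{k\varphi}{1-\varphi^2}\,(A-H\operatorname{Id})\nabla z,\qquad k=0.51,
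\]
satisfies
\begin{equation}\label{eq:divY}
\tau^2\dive Y=k(1+\varphi^2)\big(a^2+|m|^2-Ha\big)-k\varphi^2\big(|A|^2-H^2\big).
\end{equation}
Combining \eqref{eq:decomp}, \eqref{eq:K} and \eqref{eq:divY}, we get
\begin{multline*}
\tau^2(-2K\tau+\dive Y)=(\tau-k\varphi^2)|A^\circ|^2+k\tau^2|m|^2\\
+\Big(k\Big(1-\frac{\varphi^2}2\Big)-\frac\tau2\Big)a^2+O(|H||A|).
\end{multline*}
Since $|\varphi|\le0.905$, we have $\tau\ge0.425$ and $k\varphi^2\le0.418$. Since $1-\varphi^2/2\ge\tau$, the coefficient of $a^2$ is at least $\tau/100$. Thus there are universal constants $c,C>0$ with
\begin{equation}\label{eq:pointwise}
-2K\tau+\dive Y\ge c|A|^2-CH^2 .
\end{equation}

Now let $S$ be a slice with $|z|\le2$. For almost every $r\in(1,2)$, the set $S_r=S\cap\{|x'|\le r\}$ is a compact surface with boundary. If it has $N$ boundary curves, its Euler characteristic is at least $-2g-N$. Let $\vec k$ be the curvature vector of $\partial S_r$ in $\RR^3$. Fenchel's theorem gives $2\pi N\le\int_{\partial S_r}|\vec k|$. Since $\partial S_r$ is the intersection of $S$ with a sphere,
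\[
|\vec k|\le\frac{|A_S|+1/r}{|\nabla^S|x'||}.
\]
So the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GBslice}
-\int_{S_r}K\le4\pi g+2\int_{\partial S_r}\frac{|A_S|+1}{|\nabla^S|x'||}.
\end{equation}
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\zeta=\chi(|x'|)\chi(|z|)$. Multiply \eqref{eq:GBslice} by $-(\chi^2)'(r)\chi(|z|)^2$ and integrate in $r$ and $z$. Using the coarea formula twice, we obtain
\[
\int_M-2K\tau\,\zeta^2\le Cg+C\int_M\zeta\,(|A|+1).
\]
Also $\int_M\zeta^2\dive Y\le C\int_M\zeta|A|$. Integrating \eqref{eq:pointwise} against $\zeta^2$ and absorbing the terms $\zeta|A|$ by Young's inequality proves the lemma.
\end{proof}

For the sheeting property we use the following consequence of Simon's decomposition lemma \cite[Lemma 2.1]{Si}.

\begin{enumerate}
\item[(S)] Let $S_j$ be properly embedded surfaces in $B_\rho\subset\RR^3$ with bounded area and $\int_{S_j}|A|^2\to0$, and let $S_j'$ be a component of $S_j\cap B_{\rho/16}$. Then $\limsup_j\cH^2(S'_j\cap B_r)\le\pi r^2$ for every $r\le\rho/16$.
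\end{enumerate}

Indeed, that lemma places $S_j'$ in the union of one graph, whose gradient tends to $0$, and finitely many disks, the sum of whose diameters tends to $0$. The total area of these disks tends to $0$ by the monotonicity formula in \cite[Section 1]{Si}. In particular, properly embedded surfaces in $\RR^3$ with area ratios at most $\Lambda$ are $(\eps_0,1/16)$-sheeted for some $\eps_0=\eps_0(\Lambda)$.

\begin{lemma}\label{lem:sheet}
Given $\Lambda$ and $c<1$, there are $\eps_0$ and $\theta_0$ with the following property. If $M$ is a properly embedded hypersurface in an open set $U\subset\RR^4$, with area ratios at most $\Lambda$ and $|\la\nn,\vv\ra|\le c$, then $M$ is $(\eps_0,\theta_0)$-sheeted in $U$.
\end{lemma}

\begin{proof}
Put $k=(1-c^2)^{-1/2}$, $r=1/(100k)$ and $\theta_0=r/(5k)$. If no $\eps_0$ works, there are such hypersurfaces $M_j$ in $B_1$ with $\int_{M_j}|A|^2\to0$, and components $N_j$ of $M_j\cap B_r$, for which
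\begin{equation}\label{eq:toobig}
\cH^3(N_j\cap B_{\theta_0})>(1+\eps_A)\omega_3\theta_0^3 .
\end{equation}
By Allard's compactness theorem \cite{All}, we may assume that $N_j$ converges to an integral varifold $V$ in $B_r$.

We first show that $V$ is a sum of hyperplanes. Since $\int_{N_j}|A|\to0$, the varifold $\psi V$ is stationary for every smooth function $\psi\ge0$ of the tangent plane. Fix a hyperplane $T$ and let $\psi$ decrease to the indicator function of $\{T\}$. It follows that the part $V_T$ of $V$ with tangent plane $T$ is stationary. Its weight is then invariant under translations along $T$, so $V_T$ is a sum of hyperplanes parallel to $T$. At almost every point $x$, with $T$ the tangent plane at $x$ and $\psi(T)=1$, the varifold $\psi V$ has density at least $1$. By monotonicity its mass in each ball $B_\rho(x)\subset B_r$ is at least $\omega_3\rho^3$. The same then holds for $V_T$, so $V_T\ne0$. Only countably many $V_T$ are nonzero, and hence $V=\sum_TV_T$. Thus $V$ is a locally finite sum of hyperplanes $\Pi_i$, repeated according to multiplicity. Their normals satisfy $|\la\nn,\vv\ra|\le c$.

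Next we bound the slices of $N_j$. The field $\nabla z/|\nabla z|^2$ has length at most $k$. Join two points of $N_j$ at the same height $z$ by a path in $N_j$, and move this path to height $z$ along the field. The path stays in $B_{r+2kr}\subset B_{1/32}$. So the slice $N_{j,z}$ of $N_j$ lies in a single component of $S_{j,z}\cap\{|x'|<1/32\}$, where $S_{j,z}$ is the part of the slice of $M_j$ with $|x'|<1/2$. After passing to a subsequence, $\int_{S_{j,z}}|A_S|^2\to0$ for almost every $|z|<r$. By Fatou's lemma, $\liminf_j\cH^2(S_{j,z})<\infty$ for almost every $z$. Therefore (S) gives
\begin{equation}\label{eq:slicearea}
\liminf_j\cH^2(N_{j,z})\le\pi r^2\quad\text{for almost every }z .
\end{equation}

Let $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$, and put $a_j(z)=\int_{N_{j,z}}\zeta$. This is the flux through $N_{j,z}$ of the field $\zeta\nabla z/|\nabla z|$, whose divergence is bounded by $C(1+|A|)$. So the $a_j$ are bounded in $W^{1,1}$ and subconverge almost everywhere. By the coarea formula and varifold convergence, the limit is the corresponding function for $V$, which is continuous. Apply \eqref{eq:slicearea} to this subsequence and let $\zeta$ increase to $1$. We get
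\[
\sum_i\cH^2\big(\Pi_i\cap\{z=0\}\cap B_r\big)\le\pi r^2 .
\]
A hyperplane $\Pi_i$ that meets $\overline B_{\theta_0}$ meets $\{z=0\}$ within distance $(1+k)\theta_0\le2r/5$ of the origin. It therefore contributes more than $\pi r^2/2$ to the sum. So at most one $\Pi_i$ meets $\overline B_{\theta_0}$, which contradicts \eqref{eq:toobig}.
\end{proof}

From now on we apply Theorem \ref{thm:criterion} to the flow
\begin{equation}\label{eq:flow}
M_t=\sqrt{-t}\,\Sigma-\vv,\qquad\text{for which}\qquad M^\lambda_t=\sqrt{-t}\,\Sigma-\lambda\vv .
\end{equation}
Its area ratios are bounded by \eqref{eq:area}.

\begin{lemma}\label{lem:smooth}
Let $n\in\{2,3\}$, let $\Sigma\subset\RR^{n+1}$ be a properly embedded self-shrinker, and suppose that the flow \eqref{eq:flow} satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:criterion}. Then every sequence $\lambda_j\to\infty$ has a subsequence along which $M_t^{\lambda_j}$ converges to $\sqrt{-t}\,\Gamma\times\RR\vv$, locally smoothly in $\{t<0\}$ and with multiplicity one. Here $\Gamma\subset\vv^\perp$ is empty or a smooth properly embedded self-shrinker.
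\end{lemma}

\begin{proof}
Pass to a subsequence that converges to a tangent flow. This flow is self-similar \cite{I1,Wh1}; let $\mu$ be its time $-1$ slice. If $\mu=0$, the flows leave every compact subset of $\{t<0\}$ by the monotonicity formula. So assume that $\mu\ne0$. By (ii), \eqref{eq:defect} and Fatou's lemma, there are a time $t\in[-2,-1]$ and a further subsequence such that the hypersurfaces $N_j=|t|^{-1/2}M_t^{\lambda_j}$ satisfy, for every $R$,
\[
\sup_j\int_{N_j\cap B_R}|A|^2<\infty,\qquad\int_{N_j\cap B_R}\Big|\HH+\frac{x^\perp}2\Big|^2\to0 .
\]
Their area measures converge to $\mu$. We may assume that the measures $|A|^2d\cH^n$ on $N_j$ converge to a Radon measure $\nu$.

By \eqref{eq:shrinker}, on $N_j$ we have $\HH+x^\perp/2=-\lambda_j\vv^\perp/(2\sqrt{-t})$. Hence $\vv^\perp\to0$ locally in $L^2$, and for every test function $\zeta$,
\[
\int_{N_j}\la D\zeta,\vv\ra=\int_{N_j}\la D\zeta-\zeta\HH,\vv^\perp\ra\to0 .
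\]
So $\mu$ is invariant under translations along $\vv$. Its support is $\Gamma\times\RR\vv$ for a closed set $\Gamma\subset\vv^\perp$.

Define a Radon measure on $\vv^\perp$ by $\nu'(W)=\nu(W\times[0,1]\vv)$. For small $\rho$, the set $\overline B_\rho(q)\times[0,1]\vv$ contains at least $1/(4\rho)$ disjoint closed balls of radius $\rho$ centered on its axis. If
\begin{equation}\label{eq:smallnu}
\nu'(\overline B_\rho(q))<\tfrac14\eps_0\rho^{n-3},
\end{equation}
then one of these balls has $\nu$-measure less than $\eps_0\rho^{n-2}$. Suppose also that $\rho(2+|q|)\le\eps_A$. Then Lemma \ref{lem:limit} with $\kappa=1$ shows that $\Gamma$ is a smooth embedded self-shrinker in $B_{\theta_1\rho}(q)$, with $|A|\le(\theta_0\rho)^{-1}$.

If $n=2$, then \eqref{eq:smallnu} holds at every $q$ for small $\rho$. If $n=3$, it does so outside a discrete set of atoms of $\nu'$. We remove such a point $q_0$ as in \cite{CS}. For $q\neq q_0$ close to $q_0$, \eqref{eq:smallnu} holds with $\rho=|q-q_0|/2$. Hence $|A|\le C/|q-q_0|$ on $\Gamma$. The surface $\Gamma\setminus\{q_0\}$ is minimal for the Gaussian metric, and it is stationary across $q_0$ because of the area bound. Its dilations about $q_0$ therefore subconverge, smoothly away from the vertex, to cones over disjoint great circles, that is, to planes. It follows that $\Gamma$ is transverse to all small spheres about $q_0$. Each curve of intersection is embedded, so it covers a nearby great circle exactly once. Thus each component of $\Gamma$ in a small punctured ball has density one at $q_0$, and extends smoothly across $q_0$ by Allard's theorem. By the strong maximum principle there is only one such component.

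So $\Gamma$ is a smooth properly embedded self-shrinker. By Theorem \ref{thm:criterion} the tangent flow has multiplicity one, and by the local regularity theorem the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:shrinker} and \eqref{eq:hyp}, there is $R_0$ such that $|\la x,\nn\ra|\le0.901|x|$ on $\Sigma\setminus B_{R_0}$. On this set the field $\xi=\nabla|x|/|\nabla|x||^2$ has length at most $3$. Its flow identifies $\Sigma\setminus B_{R_0}$ with $S\times[R_0,\infty)$, where $S=\Sigma\cap\partial B_{R_0}$ is a closed surface of genus $g$.

Let $r_0=10^{-3}$ and $\lambda\ge2R_0$. On $\Sigma\cap B_{r_0\lambda}(\lambda\vv)$ we have $|x/|x|-\vv|\le2r_0$. Hence
\begin{equation}\label{eq:transverse}
|\la\nn,\vv\ra|\le0.905\qquad\text{and}\qquad\la\nabla|x|,\vv\ra\ge0.99-0.905^2>0
\end{equation}
there. Suppose that two points of $\Sigma\cap B_{r_0\lambda/7}(\lambda\vv)$ lie on one integral curve of $\xi$. Their norms differ by less than $2r_0\lambda/7$, so the arc between them has length less than $6r_0\lambda/7$. It stays in $B_{r_0\lambda}(\lambda\vv)$, and by \eqref{eq:transverse} $z$ is strictly monotone along it. Therefore the projection along $\xi$ embeds each slice of $\Sigma\cap B_{r_0\lambda/7}(\lambda\vv)$ as an open subset of $S$. So these slices have genus at most $g$.

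Take $\lambda=|t|^{-1/2}$. We have shown that for $t$ close to $0$, the hypersurface $M_t\cap B_{r_0/7}$ satisfies $|\la\nn,\vv\ra|\le0.905$ and has slices of genus at most $g$. Lemma \ref{lem:sheet} now gives (i). For fixed $R$, large $\lambda$ and $t\in[-R,-1/R]$, Lemma \ref{lem:GB} gives
\[
\int_{M^\lambda_t\cap B_R}|A|^2\le C\int_{M^\lambda_t\cap B_{4R}}H^2+C(g+\Lambda)R .
\]
By \eqref{eq:defect} the time integral of the right side is bounded as $\lambda\to\infty$, which is (ii). Lemma \ref{lem:smooth}, at $t=-1$, gives the asserted convergence. The slices $(\Sigma-\lambda_j\vv)\cap\vv^\perp$ converge smoothly to $\Gamma$, so $\Gamma$ has genus at most $g$.
\end{proof}

\section{Applications of Theorems \ref{thm:main} and \ref{thm:criterion}}

Both curvature bounds start from the following observation, which locates points of large curvature inside a tangent flow.

\begin{lemma}\label{lem:locate}
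Suppose that the conclusion of Lemma \ref{lem:smooth} holds for $\Sigma$ in every direction. Let $y_j\in\Sigma$ satisfy $|A(y_j)|\to\infty$ and $y_j/|y_j|\to\vv$. Consider the points
\[
Y_j=\big(y_j/|y_j|-\vv,\ -|y_j|^{-2}\big)
\]
of the flow \eqref{eq:flow}, and rescale parabolically by $\lambda_j=\|Y_j\|^{-1}$. Along a subsequence, the flows converge to $\sqrt{-t}\,\Gamma\times\RR\vv$ and the points converge to $(y,0)$, where $y$ is a unit vector in $\vv^\perp$. Moreover, the Gaussian density of $\sqrt{-t}\,\Gamma$ at $(y,0)$ is greater than $1$.
\end{lemma}

\begin{proof}
We have $|y_j|\to\infty$, $\lambda_j\to\infty$ and $\lambda_j\le|y_j|$. The rescaled points subconverge to some $(y,t)$ with $t\le0$ and $\|(y,t)\|=1$. Since $y_j/|y_j|$ and $\vv$ are unit vectors, $y\perp\vv$. The curvature at the rescaled points is $|y_j||A(y_j)|/\lambda_j$, which tends to infinity. As the convergence is smooth for negative times, $t=0$, and so $|y|=1$. If the density at $(y,0)$ were at most $1$, the local regularity theorem would bound the curvature at these points.
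\end{proof}

We treat surfaces first, because that case is used in the proof of Theorem \ref{thm:curv}.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Fix a unit vector $\vv$. The flow \eqref{eq:flow} satisfies (i) by (S). Put $G(x)=\genus(\Sigma\cap B_2(x))$. Ilmanen's estimate \cite[Theorem 3]{I1} gives
\begin{equation}\label{eq:ilmanen}
\int_{\Sigma\cap B_1(x)}|A|^2\le C\Big(\int_{\Sigma\cap B_2(x)}H^2+G(x)+\Lambda\Big).
\end{equation}
Under either hypothesis, $\int_0^rG(p+h\vv)\,dh=O(r)$ for every $p$. For the second hypothesis this holds because the balls $B_2(p+(h+4i)\vv)$, $i\in\mathbb Z$, are disjoint and genus is superadditive.

We have $M^\lambda_t=\sqrt{-t}\,(\Sigma-h\vv)$ with $h=\lambda/\sqrt{-t}$. For $t\in[-R,-1/R]$ we have $h\le\lambda\sqrt R$ and $dt\le C(R)\lambda^{-1}dh$. Cover $B_{R^{3/2}}$ by finitely many unit balls $B_1(p_i)$, and apply \eqref{eq:ilmanen} at the points $p_i+h\vv$. After integration in $t$, the genus terms are bounded independently of $\lambda$. The mean curvature terms are bounded by \eqref{eq:defect}. This proves (ii).

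Thus Lemma \ref{lem:smooth} applies in every direction. Each curve $\Gamma$ is empty, a line or a circle; see \cite{AL} and \cite[Corollary 10.45]{CM1}. In all three cases the density of $\sqrt{-t}\,\Gamma$ at $(y,0)$ is at most $1$ for $y\ne0$. By Lemma \ref{lem:locate}, $|A|$ is bounded. Then $|x^\perp|=2|H|$ is bounded, so $|x|$ has no critical points on $\Sigma$ outside a compact set. Hence $\Sigma$ has finite topology, and the description of its ends follows from \cite[Theorem 1.1]{Wa2}.
\end{proof}

The Gaussian area of the shrinking circle is $\sqrt{2\pi/e}$. So the proof also shows that for every properly embedded self-shrinker $\Gamma\subset\RR^3$ of finite genus,
\begin{equation}\label{eq:density}
\text{the density of }\sqrt{-t}\,\Gamma\text{ at }(y,0),\ y\ne0,\text{ is at most }\sqrt{2\pi/e}.
\end{equation}
The next proof uses the numerical fact $\sqrt{2\pi/e}<1.53<\pi/2$.

\begin{proof}[Proof of Theorem \ref{thm:curv}]
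Suppose that the estimate fails. Then there are radii $r_j$ such that
\[
m_j:=\sup_{\Sigma\cap B_{r_j}}|A|\ge j\Big(1+\sup_{\Sigma\cap B_{r_j+1}}|H|\Big).
\]
Let $y_j$ maximize $\min\{1,r_j+1-|x|\}\,|A(x)|$ on $\Sigma\cap\overline B_{r_j+1}$. Put $a_j=|A(y_j)|$ and $\rho_j=\frac12\min\{1,r_j+1-|y_j|\}$. Then
\[
a_j\ge2\rho_ja_j\ge m_j\to\infty,\qquad|A|\le2a_j\ \text{ on }\Sigma\cap B_{|y_j|+\rho_j}.
\]
The same curvature bound holds on $\sqrt{-t}\,\Sigma\cap B_{|y_j|+\rho_j}$ for all $t\le-1$. By the interior estimates of Ecker--Huisken \cite{EH} and by \eqref{eq:area}, the hypersurfaces $a_j(\Sigma-y_j)$ subconverge smoothly. The limit $N\subset\RR^4$ is a properly embedded minimal hypersurface with $|A(0)|=1$.

Pass to a subsequence to which Lemma \ref{lem:locate} applies. Consider the Gaussian area of $a_j(\Sigma-y_j)$ with a fixed center and a fixed scale. It is a Gaussian density ratio of the flow $M_t^{\lambda_j}$, at a center that tends to $(y,0)$ and a scale that tends to $0$. By monotonicity it is at most the ratio with the same center evaluated at any fixed negative time. Let $j\to\infty$, and then let that time tend to $0$. Since $\Gamma$ has finite genus, \eqref{eq:density} shows that all Gaussian areas of $N$ are at most $\sqrt{2\pi/e}$.

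Hence a tangent cone of $N$ at infinity has density $\Theta<\pi/2<2$. This cone is a cycle modulo $2$ by \cite{Wh3}, and so are its iterated tangent cones. This excludes triple junctions. By dimension reduction and Allard's theorem, the link of the cone is a smooth closed embedded minimal surface in $\Sph^3$. Its area is $4\pi\Theta<2\pi^2$. By Marques--Neves \cite[Theorem B]{MN} and Almgren \cite{Alm}, the only such surface is a great sphere. So $\Theta=1$ and $N$ is a hyperplane, which contradicts $|A(0)|=1$.

If $H$ is bounded, then either $\Sigma$ is compact or \eqref{eq:hyp} holds. This gives the last statement of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $\Theta(x)$ be the Gaussian density of $\sqrt{-t}\,\Sigma$ at $(x,0)$. The sets $\mathcal C=\{\Theta\ge1\}$ and $\mathcal S=\{\Theta>1\}$ are closed cones. As $t\to0$, the flow leaves every compact set disjoint from $\mathcal C$. Near each point of $\mathcal C\setminus\mathcal S$ it converges smoothly and with multiplicity one to $\mathcal C$, by the local regularity theorem. By Theorem \ref{thm:main}, every tangent flow at a point of $\mathcal S\setminus\{0\}$ is a smooth nonflat self-shrinker. It is therefore neither static nor quasi-static, and it is invariant under translations in at most two independent directions. White's stratification theorem \cite{Wh1} gives $\dim\mathcal S\le2$. By \eqref{eq:area}, no limit of the area measures charges $\mathcal S$. This proves (1).

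Suppose that one of the limits $\Gamma$ in the direction $\vv$ is empty or has genus zero. In the latter case $\Gamma$ is a plane, a round sphere or a round cylinder, by Brendle \cite{Br1}. Then the tangent flow at $(\vv,0)$ is unique. For the empty set and the plane this follows from (1), and in the other two cases it is the theorem of Colding--Minicozzi \cite{CM2}.

Let $\vv_1,\dots,\vv_k$ be distinct directions in which all limits have positive genus. Choose $\lambda_j\to\infty$ so that $\Sigma-\lambda_j\vv_i$ converges to some $\Gamma_i\times\RR\vv_i$ for every $i$. Then $(\Sigma\cap\partial B_{\lambda_j})-\lambda_j\vv_i$ converges locally smoothly to $\Gamma_i$. So for large $j$ the surface $\Sigma\cap\partial B_{\lambda_j}$ contains $k$ disjoint subsurfaces of positive genus. Thus $k\le g$, which proves (2).

If $H\to0$ at infinity, then every $\Gamma$ satisfies $\la x,\nn\ra=2H=0$. It is then a smooth cone, so it is empty or a plane, and $\mathcal S\subset\{0\}$. The converse is clear. This proves (3).
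\end{proof}

\appendix

\section{}\label{app:two}

This appendix contains the two-point computation for the function $s$.

\begin{proof}[Proof of Lemma \ref{lem:super}]
Let $X$ be paired and let $X_k\to X$ in $\cM$. A minimizer for $X$ satisfies the inequality in \eqref{eq:s} strictly, so nearby points of the flow are competitors for $X_k$. Hence $\limsup s(X_k)\le s(X)$. Since $s\ge\sigma/2$, minimizers for $X_k$ subconverge to a competitor for $X$, which must be a minimizer. So $s$ is continuous at $X$, and $X_k$ is paired for large $k$.

Parametrize the flow by its normal motion $F(p,t)$. By the preceding paragraph, near $X$ we have
\[
s(p,t)=\min_{q\in Q}|F(p,t)-F(q,t)|,
\]
where $Q$ is a small compact neighborhood of the set of minimizers for $X$. This is a minimum of functions that are bounded in $C^2$, so $s$ is locally semiconcave. In particular $s$ is locally Lipschitz and twice differentiable almost everywhere, and the singular part of $\Delta s$ is nonpositive.

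Let $(x,t)$ be a paired point at which $s$ is twice differentiable, and let $y$ be a minimizer. Then $y$ is a local minimum on $M_t$ of the distance to $x$. So $e=(x-y)/s$ is normal to $M_t$ at $y$. The angle $\vartheta$ between $T_xM_t$ and $T_yM_t$ satisfies $\cos\vartheta=|\la e,\nn(x)\ra|>1/2$. Choose orthonormal bases $e_i$ of $T_xM_t$ and $e_i'$ of $T_yM_t$ with
\[
e_i=e_i'\quad(i<n),\qquad e_n=\cos\vartheta\,e_n'+\sin\vartheta\,e .
\]
For small $\xi\in\RR^n$, let $\psi(\xi,t')$ be the distance at time $t'$ between the normal trajectories through $\exp_x(\sum\xi_ie_i)$ and $\exp_y(\sum\xi_ie_i')$. Then $\psi$ touches $s$ from above at $(x,t)$. At this point $|\nabla\psi|=\sin\vartheta$ and $\partial_t\psi=\la e,\HH(x)-\HH(y)\ra$, while
\begin{align*}
\Delta\psi&=\frac1s\sum_i\big(|e_i-e_i'|^2-\la e,e_i-e_i'\ra^2\big)+\la e,\HH(x)-\HH(y)\ra\\
&=\frac{(1-\cos\vartheta)^2}{s}+\partial_t\psi .
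\end{align*}
Since $\cos\vartheta>1/2$, we have $(1-\cos\vartheta)^2\le\frac13\sin^2\vartheta$. Therefore
\[
(\partial_t-\Delta)s\ge-\frac{|\nabla s|^2}{3s}
\]
almost everywhere, and hence weakly.

The function $\Phi$ is nondecreasing and locally $C^{1,1}$ on $(0,\infty)$. With $u=s/b$, the chain rule gives
\[
(\partial_t-\Delta)f\ge\Big(-\Phi''(u)-\frac{\Phi'(u)}{3u}\Big)|\nabla u|^2 .
\]
For $u<1$ we have $\Phi\ge u^{1/2}$, $0\le\Phi'\le u^{-1/2}$ and $\Phi''=-\frac12u^{-3/2}$. So the bracket is at least $\frac16u^{-3/2}\ge(\Phi')^2/(6\Phi)$. Almost everywhere on $\{u\ge1\}$, both the right side and $\nabla f$ vanish. This proves \eqref{eq:super}.
\end{proof}

\section{}\label{app:limit}

Here we fix the constant $\eps_A$ and prove Lemma \ref{lem:limit}, along the lines of Ilmanen's argument for surfaces \cite{I1}.

By Allard's regularity theorem \cite{All} and the Schauder estimates, there is $\eps_A=\eps_A(n)\in(0,1/4)$ with the following property. Let $\kappa\in\{0,1\}$ and $\kappa\rho(1+|p|)\le\eps_A$. Let $V$ be an integral $n$-varifold in $B_\rho(p)$ with generalized mean curvature $-\kappa x^\perp/2$ and mass at most $(1+\eps_A)\omega_n\rho^n$, whose support meets $B_{\eps_A\rho}(p)$. Then in $B_{2\eps_A\rho}(p)$, $V$ is a smooth graphical disk of multiplicity one with $|A|\le1/\rho$.

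\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $B=B_{\theta_0\rho}(p)$. List the components of $N_j\cap B$ in order of decreasing area as $N_{j,1},N_{j,2},\dots$, adding empty sets if necessary. After passing to a subsequence, each $N_{j,k}$ converges to an integral varifold $V_k$ with generalized mean curvature $-\kappa x^\perp/2$. By the sheeting property, $V_k$ has mass at most $(1+\eps_A)\omega_n(\theta_0\rho)^n$.

No mass is lost in small components. Indeed, $\cH^n(N_{j,k})\le C/k$. For nonnegative $\zeta\in C_c^\infty(B)$, the H\"older and Michael--Simon \cite{MS} inequalities give
\[
\sum_{k>l}\int_{N_{j,k}}\zeta\le Cl^{-1/n}\int_{N_j}\big(|\nabla\zeta|+|H|\zeta\big)\le C(\zeta)\,l^{-1/n}.
\]
So in $B$ the measure $\mu$ is the sum of the weights of the $V_k$. Each $V_k$ whose support meets $B_{\theta_1\rho}(p)$ is, in $B'=B_{2\theta_1\rho}(p)$, a smooth disk $D_k$ of multiplicity one with $|A|\le(\theta_0\rho)^{-1}$. By the area bound there are finitely many such disks.

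It remains to show that two of them, $D_k$ and $D_l$, are disjoint or equal. The hypersurface $N_{j,k}$ divides $B$ into two components. Let $\Omega_{j,k}$ be the one that does not contain $N_{j,l}$, and define $\Omega_{j,l}$ symmetrically. These two open sets are disjoint. By White's theorem \cite{Wh3}, if integral varifolds without boundary modulo $2$ converge with locally bounded first variation, then the associated chains modulo $2$ converge to the chain of the limit. So $\Omega_{j,k}\cap B'$ subconverges in $L^1$ to one of the two components of $B'\setminus D_k$, and likewise for $l$. The two limit sets are disjoint. Hence $D_l$ lies weakly on one side of $D_k$, and the strong maximum principle completes the proof.
\end{proof}

\end{document}
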